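# Incentive-Compatible Secretary Matching: the Optimal Constant Is $1-1/\sqrt2$, and Large Markets Do Better

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study edge-weighted bipartite matching with $m$ offline servers and $n$ users who arrive in random order, where every arrival position must be served with the same probability. For $n=km$, Chakraborty and Gupta obtained competitive ratios ranging from $0.162$ at $k=1$ down to $0.023$ as $k\to\infty$. We give a polynomial-time algorithm with ratio greater than $1-1/\sqrt2\approx0.2929$ for all $m$ and $n$, and show that no larger constant holds for all sizes. As $m\to\infty$ we go further, to $0.3217$ for every $n$ and to $0.325$ for $n\ge2m$. Finally, for $m\le n$ and large $n$, no incentive-compatible algorithm exceeds $0.3653$, which is less than the unconstrained optimum $1/e$.

## 1. Introduction

### 1.1 Model

We use the model of Chakraborty and Gupta [3]. An instance is a complete bipartite graph with a set $L$ of $m$ *servers*, a set $R$ of $n$ labelled *users*, and weights $w:L\times R\to\mathbb R_{\ge0}$. The algorithm knows $L$ and $n$. The users arrive in uniformly random order $r_1,\dots,r_n$. Each reveals its weights on arrival, and is irrevocably matched to an unused server or rejected.

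An algorithm has *ratio* $\gamma$ if $\mathbb E[\mathrm{ALG}]\ge\gamma\,\mathrm{OPT}$ on every instance. Here $\mathrm{ALG}$ is the weight of its matching and $\mathrm{OPT}$ is the maximum weight of a matching. An algorithm is *arrival-time incentive compatible* (IC) if, on every instance, $\Pr[r_t\text{ is matched}]$ does not depend on $t$. Let $\gamma^*(m,n)$ be the supremum of the ratios of IC algorithms.

### 1.2 Previous results

- Without IC, the optimal constant is $1/e$, by Kesselheim, Radke, Tönnis and Vöcking [9].
- For one server, Buchbinder, Jain and Singh [2] found the best IC rule that uses only relative ranks. Its probability of selecting the best user tends to $1-1/\sqrt2$.
- For $n=km$ with $k$ an integer, the main theorem of [3] gives ratio $c_k-O(1/\sqrt m)$, with the constants in the table below. For weights in $\{0,1\}$ and large $k$, they obtain about $0.071$. They leave open the gap to $1-1/\sqrt2$, and give no ratio when $m$ does not divide $n$.
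- For $m=n$, any algorithm that matches every user is IC. Huzhang, Huang, Zhang and Bei [8] gave such an algorithm with asymptotic ratio $1/6.18$. Goyal [7] improved this to $1/5.46\approx0.183$, the best previous bound we know for $m=n$.

### 1.3 New results

Define
$$
q_n=\max_{0\le\eta\le1/n}\ \frac1n\sum_{t=1}^n\min\{t\eta,\ 1-(t-1)\eta\}. \tag{1}
$$
This is the optimal value of the rank-based single-server problem of [2].

**Theorem 1 (the optimal constant).** For all $m,n\ge1$ there is an IC algorithm with ratio $q_{\max\{m,n\}}>1-1/\sqrt2$. Moreover, $\gamma^*(1,n)=q_n$. Hence
$$
\min_{1\le m\le n}\gamma^*(m,n)=q_n\quad\text{for every }n,
\qquad
\inf_{m,n}\gamma^*(m,n)=1-\frac1{\sqrt2}.
$$

The guarantees of [3] concern large $m$. In that regime the single-server constant can be beaten.

**Theorem 2 (large markets).** For all $m,n\ge1$ there is an IC algorithm with ratio
$$
0.3217-\frac1{\sqrt m}-\frac{18}m .
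$$
If $n\ge2m$, the constant $0.3217$ can be replaced by $0.325$.

**Theorem 3 (separation from $1/e$).**
$$
\limsup_{n\to\infty}\ \max_{m\le n}\gamma^*(m,n)<0.3653<1/e.
$$

Our algorithms are exactly IC. For each arrival they solve one weighted matching problem and do polynomially many further arithmetic operations.

| Setting | Previous ratio | This paper |
|---|---|---|
| all $m,n$ | no general bound | $1-1/\sqrt2$, optimal |
| $n=m\to\infty$ | $0.162$ [3], $0.183$ [7] | $0.3217$ |
| $n=2m\to\infty$ | $0.041$ [3] | $0.325$ |
| $n=3m\to\infty$ | $0.032$ [3] | $0.325$ |
| $n=km$, with $m$ and $k$ large | $0.023$ [3] | $0.325$ |

We do not determine the exact large-market constant. Theorems 2 and 3 place it between $0.3217$ and $0.3653$.

There are two by-products. Corollary 6 improves Goyal's ratio for matching without rejections to $1/4$. Proposition 9 shows that the optimal ratio is $\Theta(m/n)$ for $m\le n$ if IC must hold for each user separately.

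### 1.4 Ideas and credit

As in [9], we compute an optimal matching on the users seen so far, and use the fact that the current user is uniform among them. The new ingredient is a coupling. We keep a set of *active* servers, and we remove servers from it so that it remains a uniformly random subset, independent of the set of users seen. Valuable matches and matches made only to satisfy IC then draw on one shared removal probability per server. The analyses in [3, 7] pay for these two kinds of matches separately.

Tracking availability exactly, conditional on the set of arrivals, is in the spirit of Ezra, Feldman, Gravin and Tang [5]. Letting the size of the tentative matching grow linearly with time comes from [3, 10]. Our upper bounds use the standard Ramsey reduction to rank-based algorithms [4, 5, 11]. The random number of heavy users in the proof of Theorem 3 is a discrete analogue of a prior studied by Bruss [1].

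## 2. A general IC algorithm

Write $S_t=\{r_1,\dots,r_t\}$, an unordered set.

### 2.1 Schedules

A *schedule* is fixed before any weights are seen. It consists of a number $p$ and, for each $t\in[n]$:

- a function $d_t:\{0,\dots,m\}\to[0,1]$ with $d_t(0)=0$;
- an integer $c_t$ with $1\le c_t\le\min\{t,m\}$;
- a number $\lambda_t\in[0,1]$.

Let $F_0=m,F_1,\dots,F_n$ be the Markov chain that at step $t$ decreases by one with probability $d_t(F_{t-1})$, and otherwise stays put. Set
$$
\delta_t=\mathbb E\,d_t(F_{t-1}),\qquad
g_t=\frac1m\,\mathbb E\min\{F_{t-1},\ t\,d_t(F_{t-1})\},\qquad
\beta_t=\frac{\lambda_tc_tg_t}{t}.
$$
These numbers can be computed by dynamic programming. The schedule is *feasible* if
$$
\beta_t\le p\le\delta_t\qquad\text{for all }t.
$$
In that case, fix $\theta_t\in[0,1]$ with $\beta_t+\theta_t(\delta_t-\beta_t)=p$.

### 2.2 The algorithm

Let $M_t$ be a maximum-weight matching with exactly $c_t$ edges between all of $L$ and $S_t$. Ties are broken by labels, so $M_t$ depends on the set $S_t$ and not on its arrival order.

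The algorithm keeps a set $A_t$ of active servers, with $A_0=L$. To *retire* a server is to remove it from this set permanently.

At step $t$, let $A=A_{t-1}$. If $A=\emptyset$, reject $r_t$. Otherwise set
$$
h=\frac{d_t(|A|)}{|A|},\qquad
\mu=\lambda_t\min\{h,1/t\},\qquad
C=\{u\in A: u\text{ is covered by }M_t\},
$$
and proceed as follows.

1. **Greedy move.** If $M_t$ matches $r_t$ to some $u\in A$, then with probability $t\mu$ match $r_t$ to $u$ and retire $u$.
2. **Balancing move.** If no greedy move was made, retire at most one server, choosing each $u\in A$ with probability
$$
\frac{h-\mu\,\mathbf 1[u\in C]}{1-\mu|C|}. \tag{2}
$$
If a server is retired, match $r_t$ to it with probability $\theta_t$. In all other cases reject $r_t$.

The algorithm is well defined. We have $t\mu\le1$ and $|C|\le t$. If $\mu|C|=1$, then $|C|=t$ and $t\mu=1$, so the greedy move is certain and (2) is not used. Otherwise the numbers (2) are nonnegative, and their sum is
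$$
\frac{d_t(|A|)-\mu|C|}{1-\mu|C|}\le1.
$$
A server can be matched only at the moment it is retired, so the output is a matching.

**Proposition 4.** For every feasible schedule, every instance and every $t$:

(a) $A_t$ is independent of $S_t$. Its size has the law of $F_t$, and given its size it is a uniformly random subset of $L$.

(b) $\Pr[r_t\text{ is matched}\mid S_t]=p$. In particular, the algorithm is IC.

(c) If $c_t=t$, then $\Pr[r_t\text{ is matched}\mid S_t,r_t]=p$.

Moreover,
$$
\mathbb E[\mathrm{ALG}]\ \ge\ \sum_{t=1}^n\frac{\lambda_tg_t}{t}\,\mathbb E\,w(M_t). \tag{3}
$$

*Proof.* We prove (a) by induction. It is trivial for $t=0$. Assume it for $t-1$.

The set $A_{t-1}$ is a function of $r_1,\dots,r_{t-1}$ and the earlier coin flips. Given $S_{t-1}$, the user $r_t$ is independent of these. So the law of $A_{t-1}$ given $(S_{t-1},r_t)$ equals its law given $S_{t-1}$, which by induction is its unconditional law. The pairs $(S_{t-1},r_t)$ and $(S_t,r_t)$ determine each other. Therefore
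$$
A_{t-1}\text{ is independent of }(S_t,r_t). \tag{4}
$$

Condition on $S_t$ and on $A_{t-1}=A\ne\emptyset$. This fixes $M_t$, $h$, $\mu$ and $C$. By (4), $r_t$ is still uniform on $S_t$. So the greedy move retires each $u\in C$ with probability $\frac1t\cdot t\mu=\mu$, and no greedy move is made with probability $1-\mu|C|$. By (2), each $u\in A$ is retired with total probability
$$
\mu\mathbf 1[u\in C]+\bigl(h-\mu\mathbf 1[u\in C]\bigr)=h.
$$
This also holds when $\mu|C|=1$. In that case $1=\mu|C|\le h|A|\le1$, which forces $C=A$ and $\mu=h$.

Thus, whatever $S_t$ is, the step removes a uniformly random element of $A$ with probability $d_t(|A|)$, and otherwise removes nothing. Together with (4), this proves (a) for $t$.

Next fix $S_t$ and an edge $(u,v)\in M_t$, and condition on $r_t=v$. By (a) and (4), the probability of a greedy move is
$$
\sum_{f\ge1}\Pr[F_{t-1}=f]\cdot\frac fm\cdot\lambda_t\min\Bigl\{\frac{t\,d_t(f)}f,\,1\Bigr\}=\lambda_tg_t .
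$$
Averaging over $r_t\in S_t$, the greedy move earns $\lambda_tg_t\,w(M_t)/t$ in expectation. Since weights are nonnegative, (3) follows.

The same average shows that, given $S_t$, a greedy move has probability $\beta_t$. Given $S_t$, some server is retired with probability $\delta_t$. So $r_t$ is matched with probability $\beta_t+\theta_t(\delta_t-\beta_t)=p$. This proves (b).

For (c), fix $S_t$. Every $v\in S_t$ now has a partner $u_v$ in $M_t$. Given $r_t=v$ and $A_{t-1}=A$, the probability of a match is a function of the triple $(|A|,|C|,\mathbf 1[u_v\in A])$. By (a) and (4), the law of this triple is the same for every $v\in S_t$. So the conditional match probability does not depend on $v$, and by (b) it equals $p$. ∎

### 2.3 More servers than users

Suppose $n<m$. Take a feasible schedule for $m$ servers and $m$ users that has $c_t=t$ for all $t$. Add $m-n$ dummy users with zero weights. Insert them in uniformly random order at uniformly random positions, which can be chosen in advance. Run the algorithm and discard the dummy edges.

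The padded order is uniformly random and $\mathrm{OPT}$ is unchanged, so the ratio is preserved. The event that the $i$th real user occupies padded position $t$ is
$$
\{r_t\in R,\ |S_t\cap R|=i\},
$$
which is determined by $(S_t,r_t)$. By Proposition 4(c), the $i$th real user is therefore matched with probability $p$, for every $i$. So IC is preserved too.

All schedules below have $c_t=t$ when $m=n$. **We may therefore assume $m\le n$ from now on.**

## 3. The algorithm for Theorem 1

**Lemma 5.** The maximum in (1) is attained at $\eta=1/N$ for some integer $N$ with $n\le N\le 2n-1$. Also,
$$
1-\frac1{\sqrt2}<q_n\le1-\frac1{\sqrt2}+\frac1n .
$$

*Proof.* The objective is piecewise linear in $\eta$, with breakpoints among the numbers $1/(2t-1)$ for $t\in[n]$. It is zero at $\eta=0$ and positive at $\eta=1/n$. This gives the first claim.

Let $\eta>0$ and $y=n\eta\le1$. For $x\in(\frac{t-1}n,\frac tn)$,
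$$
0<\min\{t\eta,1-(t-1)\eta\}-\min\{yx,1-yx\}\le\frac1n. \tag{5}
$$
The integral $\int_0^1\min\{yx,1-yx\}\,dx$ equals $y/2$ for $y\le1/2$, and $1-\frac y2-\frac1{4y}$ for $y\ge1/2$. Its maximum is $1-1/\sqrt2$, attained at $y=1/\sqrt2$. Integrating (5) gives both bounds. ∎

For an integer $N\ge n\ge m$, consider the schedule
$$
d_t(f)=\min\Bigl\{1,\frac f{N-t+1}\Bigr\},\qquad c_t=\min\{t,m\},\qquad\lambda_t=1,\qquad p=\frac mN .
$$

We claim that $F_t\le N-t$ always. This holds for $t=0$. If $F_{t-1}=N-t+1$, the chain decreases with probability one. If $F_{t-1}\le N-t$, there is nothing to prove.

So $d_t(F_{t-1})=F_{t-1}/(N-t+1)$, and induction gives $\mathbb EF_t=m(N-t)/N$. Hence
$$
\delta_t=\frac mN,\qquad
g_t=\frac{\mathbb EF_{t-1}}m\min\Bigl\{1,\frac t{N-t+1}\Bigr\}=\frac{\min\{t,\,N-t+1\}}N .
$$
The schedule is feasible, because $\beta_t\le mg_t/t\le m/N=p=\delta_t$.

The graph is complete and the weights are nonnegative, so $M_t$ is a maximum-weight matching between $L$ and $S_t$. Each edge of a fixed optimal matching has its user in $S_t$ with probability $t/n$. Thus $\mathbb E\,w(M_t)\ge(t/n)\,\mathrm{OPT}$, and (3) gives
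$$
\mathbb E[\mathrm{ALG}]\ \ge\ \frac{\mathrm{OPT}}n\sum_{t=1}^n\min\Bigl\{\frac tN,\ 1-\frac{t-1}N\Bigr\}. \tag{6}
$$
With $N$ from Lemma 5, the right side is $q_n\,\mathrm{OPT}$. Together with Section 2.3, this proves the first sentence of Theorem 1. The matching upper bound is proved in Section 5.2.

**Corollary 6.** For $m=n$ there is an algorithm that matches every user and has ratio greater than $1/4$.

*Proof.* Take $N=n$, so that $p=1$. Apply (6), and then (5) with $y=1$. ∎

## 4. Large markets: proof of Theorem 2

In Section 3, servers are retired at the same rate at which users are served. With many servers, we can limit $M_t$ to about $mt/n$ edges and still keep almost a $t/n$ fraction of $\mathrm{OPT}$. This lets us accept tentative edges with higher probability in the middle of the sequence without exceeding the service probability $p$.

**Lemma 7.** Let $m\le n$. Let $\varphi:[0,1]\to\mathbb R$ be piecewise continuous, and put $a(x)=1-\int_0^x\varphi$. Suppose that
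$$
\frac12\le\varphi(x)\le\min\Bigl\{\frac nm,\frac1{2x}\Bigr\}\quad\text{for }0<x\le1,
\qquad a(1)\ge\frac14 . \tag{7}
$$
Then there is an IC algorithm with ratio
$$
\Gamma(\varphi)-\frac1{\sqrt m}-\frac{18}m,
\qquad\text{where}\quad
\Gamma(\varphi)=\int_0^1\min\{a(x),\,x\varphi(x)\}\,dx .
$$

*Proof.* Assume $m>16$, since otherwise the stated ratio is negative. We will twice use the inequality
$$
\mathbb E(X-\mathbb EX)^+=\mathbb E(\mathbb EX-X)^+=\tfrac12\mathbb E|X-\mathbb EX|\le\tfrac12\sqrt{\operatorname{Var}X}. \tag{8}
$$

*The schedule.* Let $I_t=[\frac{t-1}n,\frac tn]$ and $D_t=m\int_{I_t}\varphi$. By (7),
$$
\frac m{2n}\le D_t\le1,\qquad 2(t-1)D_t\le m,\qquad\sum_tD_t\le\frac{3m}4 .
$$
Set
$$
d_t(f)=D_t\ \ (f\ge1),\qquad
p=\frac{m-16}{2n},\qquad
c_t=\Bigl\lceil\frac{mt}n\Bigr\rceil,\qquad
\lambda_t=\frac{2p(t-1)}{c_t}.
$$
Then $1\le c_t\le\min\{t,m\}$ and $0\le\lambda_t\le1$. Also $c_t=t$ if $m=n$.

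*Feasibility.* We can write $F_t=\max\{0,m-Z_t\}$, where $Z_t$ is a sum of independent Bernoulli variables with means $D_1,\dots,D_t$. We have
$$
\mathbb EZ_t=m\bigl(1-a(t/n)\bigr)\le\frac{3m}4,\qquad\operatorname{Var}Z_t\le m.
$$
Chebyshev's inequality gives $\Pr[F_t=0]\le16/m$. Hence
$$
\delta_t\ge\frac m{2n}\Bigl(1-\frac{16}m\Bigr)=p.
$$
Since $g_t\le tD_t/m$, we also have $\beta_t\le2p(t-1)D_t/m\le p$.

*The weight of $M_t$.* Fix an optimal matching with exactly $m$ edges, and let $J$ be the number of its users in $S_t$. Then $J$ is hypergeometric, with mean $mt/n\le c_t$ and variance at most $m$. By (8),
$$
\mathbb E\min\{J,c_t\}\ge\frac{mt}n-\frac{\sqrt m}2.
$$
From the $J$ corresponding edges, keep a uniformly random subset of size $\min\{J,c_t\}$. By symmetry, each of the $m$ optimal edges is kept with probability $\mathbb E\min\{J,c_t\}/m$. The kept edges extend to a matching with $c_t$ edges between $L$ and $S_t$. Therefore
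$$
\mathbb E\,w(M_t)\ge\Bigl(\frac tn-\frac1{2\sqrt m}\Bigr)\mathrm{OPT}.
$$
Furthermore,
$$
\lambda_t\frac{mt}n\ge\lambda_t(c_t-1)\ge\frac{(m-16)(t-1)}n-1\ge\frac{mt}n-18.
$$
Combining the last two displays,
$$
\lambda_t\,\mathbb E\,w(M_t)\ge\Bigl(\frac tn-\frac{18}m-\frac1{2\sqrt m}\Bigr)\mathrm{OPT}.
$$
Substitute this into (3), and use $\sum_tg_t/t\le\sum_tD_t/m\le1$. This gives
$$
\mathbb E[\mathrm{ALG}]\ge\Bigl(\frac1n\sum_{t=1}^ng_t-\frac{18}m-\frac1{2\sqrt m}\Bigr)\mathrm{OPT}. \tag{9}
$$

*The sum of the $g_t$.* We have $g_t=\frac1m\mathbb E\min\{F_{t-1},tD_t\}$ and
$$
F_{t-1}\ge m\,a\bigl(\tfrac{t-1}n\bigr)-(Z_{t-1}-\mathbb EZ_{t-1})^+.
$$
By (8),
$$
g_t+\frac1{2\sqrt m}\ \ge\ \min\Bigl\{a\bigl(\tfrac{t-1}n\bigr),\ t\int_{I_t}\varphi\Bigr\}
\ \ge\ n\int_{I_t}\min\{a(x),x\varphi(x)\}\,dx .
$$
The last step uses that $a$ is decreasing and that $nx\le t$ on $I_t$. Summing over $t$ and applying (9) proves the lemma. ∎

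### Choice of $\varphi$

For parameters $K$ and $x_0<b$, let
$$
\varphi(x)=
\begin{cases}
1/2, & 0\le x<x_0,\\
\min\{K,\ 1/(2x)\}, & x_0\le x<b,\\
b/(2x^2), & b\le x<\sqrt b,\\
1/2, & \sqrt b\le x\le1 .
\end{cases}
$$
We use two choices:

- **(i)** for $n\ge m$: $K=1$, $x_0=\ln(4/3)$ and $b=2/3$;
- **(ii)** for $n\ge2m$: $K=2$, $x_0=0.31$ and $b=0.31\,e^{0.69}=0.618051\ldots$

In both cases $\int_0^b\varphi=1/2$. In case (i) the integral is $\frac{x_0}2+(\frac12-x_0)+\frac12\ln\frac43$, and in case (ii) it is $\frac{x_0}2+\frac12\ln\frac b{x_0}$. It follows that:

- on $[0,b]$, $\;a(x)\ge\frac12\ge x\varphi(x)$;
- on $[b,\sqrt b]$, $\;a(x)=\frac b{2x}=x\varphi(x)$;
- on $[\sqrt b,1]$, $\;a(x)=\sqrt b-\frac x2\le x\varphi(x)$.

In particular $a(1)=\sqrt b-\frac12>\frac14$. Also $\frac12\le\varphi(x)\le\min\{K,\frac1{2x}\}$ on each piece, so (7) holds. Integrating,
$$
\Gamma(\varphi)=\int_0^bx\varphi(x)\,dx+\frac b4\ln\frac1b+\frac{4\sqrt b-3b-1}4 .
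$$
The first term is $\frac5{24}-\frac{x_0^2}4$ in case (i), and $\frac{x_0^2}4+\frac{b-x_0}2$ in case (ii). Evaluating the three terms gives
$$
\begin{aligned}
\text{(i)}\quad&\Gamma(\varphi)>0.18764+0.06757+0.06649=0.32170,\\
\text{(ii)}\quad&\Gamma(\varphi)>0.17805+0.07434+0.07262=0.32501 .
\end{aligned}
$$
Lemma 7 and Section 2.3 now prove Theorem 2. ∎

## 5. Upper bounds

The bounds in this section apply to all IC algorithms. An algorithm may use numerical weights and labels, and its common service probability may depend on the instance.

### 5.1 Reduction to rank-based algorithms

Fix $m\le n$, and write $L=\{u_1,\dots,u_m\}$ and $R=\{v_1,\dots,v_n\}$. Let $G_0$ be the instance with $w(u_i,v_i)=1$ for $i\le m$ and all other weights zero.

A *planted instance* is obtained from $G_0$ by choosing a server $u$ and a set $H\subseteq R$ of *heavy* users, and replacing the weights $w(u,v)$ for $v\in H$ by distinct values greater than $1$. If $H\neq\emptyset$, the heaviest edge is the *top edge*.

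Describe an algorithm by the conditional distribution of its next action, given its observations and its past actions. On histories of probability zero, let it reject. On a planted instance, a history consists of the set of heavy values seen, together with a *pattern*. The pattern records:

- the labels seen, in order, and the past actions;
- which arrivals were heavy, and the relative order of their values;
- the server $u$, if a heavy user has arrived.

There are finitely many patterns. An algorithm for planted instances is *ordinal* if its action distribution depends only on the pattern.

**Lemma 8.** Let $\mathcal A$ be IC with ratio $\gamma$. Then there is an ordinal algorithm $\mathcal B$ that agrees with $\mathcal A$ on $G_0$, is IC on every planted instance, and selects the top edge with probability at least $\gamma$ whenever $H\ne\emptyset$.

*Proof.* Fix $\varepsilon\in(0,1)$. Let $W=(m+1)/\varepsilon$ and $X=\{W,W^2,\dots\}$. Consider a planted instance with heavy values in $X$ and top value $x$. In any matching, the edges other than the top edge have total weight at most $x/W+m\le\varepsilon x$. Since $\mathrm{OPT}\ge x$, algorithm $\mathcal A$ selects the top edge with probability at least $\gamma-\varepsilon$.

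For $1\le j\le n$, colour each $j$-element subset of $X$ as follows. List the action probabilities of $\mathcal A$ for that set of values, over all patterns with $j$ heavy arrivals. Round each down to a multiple of $\varepsilon/(n(m+1))$. The resulting list is the colour, and there are finitely many colours.

The infinite Ramsey theorem says that every finite colouring of the $j$-element subsets of an infinite set is constant on the $j$-element subsets of some infinite subset. Applying it for $j=1,\dots,n$ in turn gives an infinite $Y\subseteq X$ on which each of the $n$ colourings is constant.

On a pattern with $j$ heavy arrivals, let $\mathcal B_\varepsilon$ act as $\mathcal A$ would if the heavy values were the $j$ smallest elements of $Y$. This algorithm is ordinal and agrees with $\mathcal A$ on $G_0$.

There are $n$ steps, with at most $m+1$ actions at each. So on a planted instance with values in $Y$, the runs of $\mathcal A$ and $\mathcal B_\varepsilon$ can be coupled to agree with probability at least $1-\varepsilon$. On such an instance, $\mathcal B_\varepsilon$ selects the top edge with probability at least $\gamma-2\varepsilon$, and its service probabilities at any two positions differ by at most $2\varepsilon$. Since $\mathcal B_\varepsilon$ is ordinal, both statements hold on all planted instances.

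Ordinal algorithms form a finite product of simplices, which is compact, and all the probabilities above are continuous on it. Let $\mathcal B$ be a limit point of $\mathcal B_\varepsilon$ as $\varepsilon\to0$. ∎

We use the following standard fact. In a uniformly ordered sequence of distinct numbers, let $\rho_i$ be the rank of the $i$th number among the first $i$, with rank $1$ the largest. Then the $\rho_i$ are independent, and $\rho_i$ is uniform on $[i]$.

### 5.2 One server: completing Theorem 1

Given Lemma 8, this is the argument of [2]. Let $m=1$ and $H=R$, and assign $n$ distinct heavy values to the users by a uniformly random bijection. The relative ranks of the arrivals are then independent of their labels.

Let $\eta$ be the common service probability of $\mathcal B$, averaged over the bijection. At most one user is served, so $\eta\le1/n$. Let $\sigma_t$ be the probability that $r_t$ is served and $\rho_t=1$.

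Clearly $\sigma_t\le\eta$. The server is free before step $t$ with probability $1-(t-1)\eta$, independently of $\rho_t$. So also $\sigma_t\le(1-(t-1)\eta)/t$. A user who is best so far at time $t$ is best overall with probability $t/n$, independently of the history. Therefore
$$
\gamma\le\sum_{t=1}^n\frac tn\,\sigma_t\le\frac1n\sum_{t=1}^n\min\{t\eta,1-(t-1)\eta\}\le q_n .
$$
With Section 3, this gives $\gamma^*(1,n)=q_n$. Lemma 5 gives $q_n\to1-1/\sqrt2$, which completes the proof of Theorem 1. ∎

### 5.3 Proof of Theorem 3

To be competitive and IC on $G_0$, an algorithm must use up servers from the start. It may therefore lose the planted server before any heavy user reveals it.

Let $\mathcal A$ be IC with ratio $\gamma$, and take $\mathcal B$ from Lemma 8. Let $p_0$ be their common service probability on $G_0$. That instance has optimum $m$ and weights at most $1$, so
$$
np_0\ge\gamma m. \tag{10}
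$$

*The random instance.* Fix an integer $\ell\ge1$. Choose $u\in L$ uniformly. Give independent uniform scores in $[0,1]$ to the $n$ users and to $\ell$ additional *phantoms*. Let $H$ be the set of users who outscore every phantom, and order their heavy values by score. Since $\Pr[H\ne\emptyset]=n/(\ell+n)$,
$$
\Pr[\mathcal B\text{ selects the top edge}]\ge\frac{\gamma n}{\ell+n}. \tag{11}
$$

List the phantoms first and then the users in arrival order. Let $\rho_1,\dots,\rho_{\ell+n}$ be the relative ranks of their scores. These ranks are independent of $u$, of the order of the labels, and of the algorithm's coins. The pattern at time $t$ depends on the scores only through $\rho_1,\dots,\rho_{\ell+t}$.

Call $t\in[n]$ a *record* if $\rho_{\ell+t}=1$. The first heavy user arrives at the first record, which we call $T$. The top edge arrives at the last record. We have
$$
\Pr[T=t]=\frac{\ell}{(\ell+t-1)(\ell+t)}.
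$$

*Before time $T$.* Given $T=t$, the first $t-1$ steps are distributed as a run on $G_0$ and are independent of $u$. They use $(t-1)p_0$ servers in expectation. By (10), $u$ is still free with probability
$$
1-\frac{(t-1)p_0}m\le1-\frac{\gamma(t-1)}n.
$$

*From time $T$ on.* Condition further on $u$, the order of the labels, the coins, and $\rho_1,\dots,\rho_{\ell+t}$. Suppose $u$ is free. If $\mathcal B$ assigns $u$ at time $t$, it gets the top edge with probability $(\ell+t)/(\ell+n)$.

Otherwise, the time at which it assigns $u$ is a stopping rule for the remaining independent relative ranks. This is a strategy for the classical secretary problem with $\ell+n$ candidates that skips the first $\ell+t$ of them. Its success probability is at most the optimal value $V_{\ell+n}$ of that problem. It is classical that $V_N\to1/e$ as $N\to\infty$ (see [6]).

Combining these bounds with (11),
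$$
\frac{\gamma n}{\ell+n}\le\sum_{t=1}^n\frac{\ell}{(\ell+t-1)(\ell+t)}\Bigl(1-\frac{\gamma(t-1)}n\Bigr)\max\Bigl\{\frac{\ell+t}{\ell+n},\,V_{\ell+n}\Bigr\}. \tag{12}
$$

*The limit.* Inequality (12) does not involve $m$. Let $\bar\gamma$ be the limit superior in Theorem 3, and take a sequence of IC algorithms with $n\to\infty$ and ratios tending to $\bar\gamma$. Choose $\ell$ so that $\ell/(\ell+n)\to\alpha\in(0,1/e)$. With $z=(\ell+t)/(\ell+n)$, the Riemann sums in (12) converge, and we get
$$
\bar\gamma(1-\alpha)\le\int_\alpha^1\frac\alpha{z^2}\Bigl(1-\bar\gamma\,\frac{z-\alpha}{1-\alpha}\Bigr)\max\{z,1/e\}\,dz .
$$
Splitting the range at $z=1/e$ gives
$$
\int_\alpha^1\frac{\alpha}{z^2}\max\{z,1/e\}\,dz=\frac1e,
\qquad
\int_\alpha^1\frac{z-\alpha}{z^2}\max\{z,1/e\}\,dz=1+\frac{\ln(1/\alpha)-3}e .
$$
Taking $\alpha=e^{-4}$ and rearranging,
$$
\bar\gamma\le\Bigl(e(1-\alpha)+\frac{(e+1)\alpha}{1-\alpha}\Bigr)^{-1}=\frac1{2.73786\ldots}<0.3653 .
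$$
This proves Theorem 3. ∎

## 6. Users who know their own type

Call an algorithm *strongly IC* if, on every instance and for every user $v$, the probability $\Pr[v\text{ is matched}\mid r_t=v]$ does not depend on $t$. Chakraborty and Gupta [3] mention this stronger property. They also suggest that constant ratios are impossible when agents know their own rank. The optimal ratio under strong IC turns out to be governed by $m/n$.

**Proposition 9.** For $m\le n$, the optimal ratio of a strongly IC algorithm lies between $q_m\,m/n$ and $m/n$.

*Proof.* For the lower bound, choose $m$ arrival positions uniformly at random in advance. Reject all other arrivals, and run the algorithm of Section 3 for $m$ users on the chosen ones. The chosen users form a uniformly random $m$-subset of $R$ in uniformly random order. Their expected optimum is at least $(m/n)\,\mathrm{OPT}$, which gives the ratio. By Proposition 4(c), every user at every position is matched with probability $pm/n$.

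For the upper bound, first give every edge weight $1$. Some user $v$ is matched with probability at most $m/n$. By strong IC,
$$
\Pr[v\text{ is matched}\mid r_1=v]\le m/n.
$$
Now set the weights of all other users to zero. The decision on $v$ when it arrives first is unchanged. By strong IC on the new instance, $v$ is matched with probability at most $m/n$. So $\mathbb E[\mathrm{ALG}]\le m/n$, while $\mathrm{OPT}=1$. ∎
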